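\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\del}{Delete}
\DeclareMathOperator{\dels}{DeleteSave}
\DeclareMathOperator{\nwd}{wd}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{weak degeneracy of regular graphs of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved that the least weak degeneracy of a $d$-regular graph is $\lfloor d/2\rfloor+1$. We strengthen this theorem by taking the number $n$ of vertices into account. The least weak degeneracy is $d-\sqrt{2n}+O(1)$ when $2d+2\le n\le d^2/32$, and it is $d/2+(1+o(1))d^3/(16n)+O(1)$ when $d$ and $n/d^2$ tend to infinity. We also show that the smallest $d$-regular graph with weak degeneracy $\lfloor d/2\rfloor+1$ has $(1+o(1))d^3/8$ vertices for odd $d$ and $(1+o(1))d^3/16$ vertices for even $d$.
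\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Graphs are assumed to be finite, without loops or multiple edges. The \textbf{order} of a graph $G$ is the size of its vertex set $V(G)$. A pair $(n,d)$ of positive integers is \textbf{admissible} if $n>d$ and $dn$ is even; these are the pairs for which a $d$-regular graph of order $n$ exists. We write $z^+=\max\{z,0\}$. For a function $h$ on the vertices and a vertex set $U$, we write $h(U)=\sum_{v\in U}h(v)$.

The degeneracy of a graph measures how many colors a greedy coloring needs if each colored vertex takes a color away from each of its uncolored neighbors. Bernshteyn and Lee \cite{bl23} observed that a vertex with more available colors than one of its neighbors can be colored at no cost to that neighbor. This led them to the following notion.

\begin{definition}[Weak Degeneracy]
Suppose each vertex $v$ of a graph $G$ carries a nonnegative integer $f(v)$, called its \textbf{value}. The operation $\del(G,f,u)$ removes $u$ and lowers the value of every neighbor of $u$ by one. For a neighbor $w$ of $u$, the operation $\dels(G,f,u,w)$ does the same, except that the value of $w$ is kept. An operation is \textbf{legal} if it creates no negative value and, in the case of $\dels$, also $f(u)>f(w)$. The \textbf{weak degeneracy} $\nwd(G)$ is the least $k$ such that, starting with all values equal to $k$, some sequence of legal operations removes the whole graph.
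\end{definition}

The number $\nwd(G)+1$ bounds the list chromatic number, the DP-chromatic number and the DP-paint number of $G$ from above \cite{bl23}. Later work has dealt with planar graphs \cite{bls24,ds26,han23} and with variants of the parameter \cite{dm26,zzz23}. Here we consider $d$-regular graphs, all of which have degeneracy $d$. Bernshteyn and Lee proved a lower bound that depends on the order.

\begin{prop}[\cite{bl23}]\label{propBL}
If $G$ is $d$-regular of order $n\ge2$, then $\nwd(G)\ge d-\sqrt{2n}$.
\end{prop}

They conjectured that $\nwd(G)\ge d-O(\sqrt d)$ regardless of the order. Yang disproved this and found the true minimum.

\begin{theorem}[\cite{yang}]\label{thmY}
For every $d\ge1$, the minimum of $\nwd(G)$ over all $d$-regular graphs $G$ equals $\lfloor d/2\rfloor+1$.
\end{theorem}

These two results leave a wide gap. Proposition \ref{propBL} adds nothing to Theorem \ref{thmY} once $n\ge d^2/8$, whereas Yang's graphs have about $9d^3/4$ vertices for odd $d$ and about $9d^4/4$ vertices for even $d$. We know of no later improvement on either side. For admissible $(n,d)$, let
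\begin{equation*}
\mu(n,d):=\min\{\nwd(G): G \mbox{ is $d$-regular of order } n\}.
\end{equation*}
Our main result strengthens both the lower bound and the construction in Theorem \ref{thmY}.

\begin{theorem}\label{thmA}
For every admissible pair $(n,d)$,
\begin{equation*}
\frac d2+\Bigl(1-\frac{5d}{\sqrt n}\Bigr)\frac{d^3}{16n}
\le \mu(n,d)\le
\Bigl\lceil \frac d2+\Bigl(1+\frac{17}{d}\Bigr)\frac{d^3}{16n}\Bigr\rceil .
\end{equation*}
\end{theorem}

Theorem \ref{thmY} corresponds to letting $n\to\infty$ with $d$ fixed. Our estimates also show how large $n$ has to be for that minimum to be reached.

\begin{theorem}\label{thmB}
The least order of a $d$-regular graph with weak degeneracy $\lfloor d/2\rfloor+1$ is $d^3/8+O(d^{5/2})$ for odd $d$, and $d^3/16+O(d^{5/2})$ for even $d$.
\end{theorem}

For small orders the behavior is different, and Proposition \ref{propBL} turns out to be tight up to an additive constant.

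\begin{theorem}\label{thmC}
If $(n,d)$ is admissible and $2d+2\le n\le d^2/32$, then
\begin{equation*}
d-\sqrt{2n}\le\mu(n,d)\le d-\sqrt{2n}+8 .
\end{equation*}
The constant $1/32$ is best possible: if $\gamma>1/32$ is fixed and $n=(\gamma+o(1))d^2$, then $\mu(n,d)\ge d-\sqrt{2n}+\Omega(d)$.
\end{theorem}

Throughout the range $n\ge d^2/32$ we have $\mu(n,d)-d/2=\Theta(1+d^3/n)$. For $n\ge100d^2$ this is immediate from Theorems \ref{thmY} and \ref{thmA}. A graph of smaller order can be replaced by a disjoint union of copies of it with total order between $100d^2$ and $200d^2$, which gives $\mu(n,d)-d/2\ge d/6400$. We do not determine the leading constant when $n/d^2$ tends to a finite limit greater than $1/32$.

Finally, two short arguments show that the minimum in Theorem \ref{thmY} is attained by graphs that look locally like trees, although the conjecture of Bernshteyn and Lee is true for good expanders.

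\begin{theorem}\label{thmD}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] There are connected bipartite $d$-regular graphs of arbitrarily large girth with weak degeneracy $\lfloor d/2\rfloor+1$.
\item[(b)] If $G$ is $d$-regular and its second largest adjacency eigenvalue is at most $\lambda$, where $\lambda\ge0$, then $\nwd(G)\ge d-\sqrt{2d}-(\lambda+1)/2$.
\end{enumerate}
\end{theorem}

Friedman \cite{fr08} proved that for fixed $d\ge3$ and $\varepsilon>0$, the second eigenvalue of a random $d$-regular graph is at most $2\sqrt{d-1}+\varepsilon$ with probability tending to one. Hence almost all $d$-regular graphs satisfy $\nwd(G)\ge d-(1+\sqrt2)\sqrt d-1/2$.

We use the following language in the proofs. Given a sequence of operations, the words \emph{earlier} and \emph{later} refer to the order of removal. If $u$ is removed by $\dels(\cdot,\cdot,u,w)$, then $u$ \textbf{saves} $w$. A vertex \textbf{hits} every later neighbor that it does not save. Thus values never increase, and the value of a vertex drops exactly when it is hit. When the degree is $d$ and the initial value is $k$, we always put
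\begin{equation}\label{eqpar}
t:=d-k,\qquad \delta:=2k-d=k-t,\qquad \tau:=t(t+1)/2 .
\end{equation}

\section{lower bounds in terms of the order}\label{sec2}

In this section $G$ is a $d$-regular graph of order $n$ with $d\ge1$ and vertex set $V$, and $k=\nwd(G)$. We have $t\ge0$, and $\delta\ge1$ by Theorem \ref{thmY}. Our main goal is the following inequality.

\begin{theorem}\label{thmL}
If $t\ge1$, then $\delta n\ge t^3-9\,t^{5/2}\delta^{1/2}$.
\end{theorem}

Fix a sequence of legal operations that removes $G$, starting from the constant value $k$. For a vertex $v$, let $g(v)$ be its value when it is removed, and let $H(v)$ be the set of vertices it hits. As in \cite{yang}, let $x(v)\in\{0,1\}$ be the number of vertices saved by $v$, and let $y(v)$ be the number of vertices that save $v$. Note that $x(V)=y(V)\le n$. Define
\begin{equation*}
c(v):=g(v)-x(v),\qquad C:=c(V).
\end{equation*}
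Legality gives $c(v)\ge0$. The vertex $v$ has $k-g(v)+y(v)$ earlier neighbors, so
\begin{equation}\label{eqH}
|H(v)|=t-y(v)+c(v).
\end{equation}
Summing $|H(v)|+x(v)$ over $V$ counts each edge once. Therefore
\begin{equation}\label{eqC}
C=dn/2-tn=\delta n/2 .
\end{equation}
This identity is a rearrangement of Yang's count. What we add is that $C$ must pay for the values at which vertices are saved, and that these values cannot all be small.

A \textbf{tail} is a set $U$ consisting of the last $|U|$ vertices. For $v\in U$, let $f_U(v)$ be the value of $v$ at the moment when exactly $U$ remains, and let $r_U(v)$ be the number of vertices outside $U$ that save $v$. Then
\begin{equation}\label{eqtail}
f_U(v)=g(v)+|\{u\in U: v\in H(u)\}|,\qquad \sum_{v\in U}\bigl(y(v)-r_U(v)\bigr)=x(U).
\end{equation}

\begin{lemma}\label{lmcost}
We have $\sum_{v\in V}g(v)y(v)\le C$, and $\sum_{v\in U}f_U(v)r_U(v)\le C$ for every tail $U$.
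\end{lemma}

\begin{proof}
Suppose $u$ saves $v$ when the value of $v$ is $h$. Then $g(u)>h$, so $c(u)\ge h$. Moreover $h\ge g(v)$, and $h\ge f_U(v)$ if $u\notin U$ and $v\in U$. Since each $u$ saves at most one vertex, summing over $u$ gives both inequalities.
\end{proof}

Give each vertex the \textbf{weight} $a(v):=(t-y(v))^+$. Then $0\le a(v)\le t$, and \eqref{eqH} implies
\begin{equation}\label{eqa}
a(v)\le|H(v)|\le a(v)+c(v).
\end{equation}
From now on we omit the variable in sums over vertices when no confusion can arise.

\begin{lemma}\label{lmtail}
Every tail $U$ satisfies
\begin{align}
t\,x(U)&\le a(U)+C,\label{eqi}\\
t\,c(U)+\sum_U a(k-f_U)&\le C+\delta\bigl(a(U)+x(U)\bigr),\label{eqii}\\
\sum_U a(t-a)&\le \sum_U a(k-f_U)+C+t\,x(U).\label{eqiii}
\end{align}
\end{lemma}

\begin{proof}
Write $f=f_U$ and $r=r_U$. At each vertex, $tx\le(a+y)x\le a+gy$. So \eqref{eqi} follows from Lemma \ref{lmcost}.

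Let $b=(t-r)^+$ on $U$. Since $r\le y$, we have $a\le b\le a+y-r$, and hence $b(U)\le a(U)+x(U)$ by \eqref{eqtail}. By \eqref{eqtail} and \eqref{eqa},
\begin{equation*}
f(U)=g(U)+\sum_{u\in U}|H(u)|\ge c(U)+x(U)+a(U)\ge c(U)+b(U).
\end{equation*}
Now Lemma \ref{lmcost} and $r\ge t-b$ give
\begin{equation*}
C\ge\sum_U f(t-b)\ge t\,c(U)+\sum_U b(t-f)=t\,c(U)+\sum_U b(k-f)-\delta\,b(U).
\end{equation*}
As $k-f\ge0$ and $b\ge a$, this proves \eqref{eqii}.

At a vertex with $f\le a$ we have $a(t-a)\le a(k-f)$. At a vertex with $f>a$ we have $a(t-a)\le ay\le fr+t(y-r)$. Both upper bounds are nonnegative at every vertex of $U$. Adding them, summing over $U$, and using Lemma \ref{lmcost} and \eqref{eqtail}, we obtain \eqref{eqiii}.
\end{proof}

To use \eqref{eqii}, we look for a tail of small weight on which $\sum a(k-f_U)$ is at least about $t^3/2$. Such a tail will begin with a block in which most of the weight is carried by vertices of weight close to $t$.

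\begin{proof}[Proof of Theorem \ref{thmL}]
We may assume that $t>81\delta$, as otherwise the right side is not positive. By \eqref{eqC} we may also assume that $C\le t^3/2$. Let
\begin{equation*}
q:=\bigl\lceil\sqrt{t/\delta}\,\bigr\rceil,\qquad K:=C+2\delta qt^2 .
\end{equation*}
Then $q\le\sqrt t+1\le(t-1)/2$. Proposition \ref{propBL} gives $n\ge t^2/2$, so $a(V)\ge tn-y(V)\ge(t-1)n\ge qt^2$. Each weight is at most $t$. Going backwards from the last vertex, we can therefore cut off consecutive blocks $B_1,\dots,B_q$ with
\begin{equation}\label{eqblock}
t^2-t<a(B_j)\le t^2\qquad(1\le j\le q).
\end{equation}
Let $W$ be their union. For every tail $U\subseteq W$ we have $a(U)\le qt^2$, and $x(U)\le qt+t^2/2\le qt^2$ by \eqref{eqi}. Thus \eqref{eqii} yields
\begin{equation}\label{eqK}
t\,c(U)+\sum_U a(k-f_U)\le K .
\end{equation}
Applying \eqref{eqiii}, \eqref{eqK} and \eqref{eqi} to $W$, we get
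\begin{equation*}
\sum_W\bigl(a(t-a)+2tc\bigr)\le 2K+2C+qt^2\le4K .
\end{equation*}
So one of the blocks, say $B=B_j$, satisfies
\begin{equation}\label{eqgood}
\sum_B\bigl(a(t-a)+2tc\bigr)\le 4K/q .
\end{equation}

Let $U=B_1\cup\dots\cup B_j$. For $u\in B$, let $\sigma(u)$ be the total weight of $H(u)\cap B$. The block $B$ is the earliest part of $U$, so any vertex of $U$ that hits a vertex of $B$ lies in $B$. Using \eqref{eqK} and \eqref{eqtail}, together with $g\le1+c$ and $k-1\ge t$, we find
\begin{equation}\label{eqKlow}
K\ge\sum_B a(k-f_U)\ge t\,a(B)-t\,c(B)-\sigma(B).
\end{equation}

We bound $\sigma(u)$ in two ways. By \eqref{eqa}, it is at most $t(a(u)+c(u))$. It is also at most the total weight $A(u)$ of the vertices of $B$ that are later than $u$. Averaging these bounds with coefficients $1-a(u)/t$ and $a(u)/t$ gives
\begin{equation*}
\sigma(u)\le a(u)\bigl(t-a(u)\bigr)+t\,c(u)+a(u)A(u)/t .
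\end{equation*}
Since $\sum_{u\in B}a(u)A(u)\le a(B)^2/2$, it follows from \eqref{eqKlow}, \eqref{eqgood} and \eqref{eqblock} that
\begin{equation*}
\Bigl(1+\frac4q\Bigr)K\ge t\,a(B)-\frac{a(B)^2}{2t}=\frac{t^3}2-\frac{(t^2-a(B))^2}{2t}\ge\frac{t^3-t}2 .
\end{equation*}
Hence $2K\ge t^3-t-4t^3/q$. By \eqref{eqC} and the choice of $q$,
\begin{equation*}
\delta n=2K-4\delta qt^2\ge t^3-8\,t^{5/2}\delta^{1/2}-4\delta t^2-t .
\end{equation*}
Finally, $4\delta t^2+t\le5\delta t^2\le t^{5/2}\delta^{1/2}$ because $t>81\delta$.
\end{proof}

Theorem \ref{thmL} is useful when $\delta$ is small compared with $t$. The next bound needs no such restriction, and it will explain the constant $1/32$.

\begin{theorem}\label{thmcube}
We have $\nwd(G)\ge d-(dn/2)^{1/3}-1$.
\end{theorem}

\begin{proof}
We may assume $t\ge1$. Since $n>d>2t$, there is a tail $U=\{z_1,\dots,z_{2t}\}$, which we number backwards so that $z_1$ is the last vertex. Let $p_i=(t+1-i)^+$ and $\eta_i=y(z_i)-p_i$. From $|H(z_i)|\le i-1$ and \eqref{eqH} we get $\eta_i\ge0$. Also $\sum_i\eta_i\le n-\tau$, and \eqref{eqH} gives
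\begin{equation*}
|H(z_i)|\ge t-p_i-\eta_i=\min\{t,i-1\}-\eta_i .
\end{equation*}
The sequence $(p_j)$ is nonincreasing and lies in $[0,t]$, and $H(z_i)\subseteq\{z_1,\dots,z_{i-1}\}$. Therefore
\begin{equation*}
\sum_{z_j\in H(z_i)}p_j\ge\sum_{j=\max\{1,i-t\}}^{i-1}p_j-t\eta_i .
\end{equation*}
Sum this over $1\le i\le2t$. Each $p_j$ with $j\le t$ appears $t$ times on the right. So, if $h_j$ is the number of vertices of $U$ that hit $z_j$, then
\begin{equation*}
\sum_j h_jp_j\ge t\tau-t(n-\tau)=t^3+t^2-tn .
\end{equation*}
Let $\rho_j$ be the number of vertices of $U$ that save $z_j$. We have $f_U(z_j)\ge h_j$ and $r_U(z_j)\ge p_j-\rho_j$, while $h_j\le2t-1$ and $\sum_j\rho_j\le2t-1$. By \eqref{eqC} and Lemma \ref{lmcost},
\begin{equation*}
dn/2=C+tn\ge\sum_jh_j(p_j-\rho_j)+tn\ge t^3+t^2-(2t-1)^2\ge(t-1)^3 .\qedhere
\end{equation*}
\end{proof}

The eigenvalue bound needs only \eqref{eqH}.

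\begin{proof}[Proof of Theorem \ref{thmD}(b)]
Let $U$ be the tail of size $m=\lceil n\sqrt{2/d}\,\rceil\le n$, and let $e(U)$ be the number of edges inside $U$. By \eqref{eqH}, $e(U)\ge tm-y(U)\ge tm-n$. Splitting the indicator vector of $U$ into a constant vector and a vector orthogonal to it gives the standard estimate $2e(U)\le dm^2/n+\lambda m$ (see \cite{ac88}). Hence
\begin{equation*}
t\le\frac nm+\frac{dm}{2n}+\frac\lambda2\le\sqrt{2d}+\frac d{2n}+\frac\lambda2\le\sqrt{2d}+\frac{\lambda+1}2 .\qedhere
\end{equation*}
\end{proof}

\section{small regular graphs with low weak degeneracy}\label{sec3}

We give two constructions, with $t,\delta,\tau$ as in \eqref{eqpar}. In both, only the last $t$ vertices are ever saved, and they are saved $\tau$ times in total. Since values never increase, legality can be checked in two steps: each vertex must have a nonnegative value when it is removed, and each vertex that saves another must have the larger value at that moment.

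The first construction, like that of \cite{yang}, is built on a power of a path. There the path vertices do the saving. Here they are the ones that are saved, by vertices which are removed at the very start and so still have full value.

\begin{theorem}\label{thmU1}
Let $(n,d)$ be admissible and let $k$ be an integer with $d/2<k<d$. If $\delta n\ge2k(\tau+d)$, then $\mu(n,d)\le k$.
\end{theorem}

\begin{proof}
Here $t,\delta\ge1$ and $d=2t+\delta$. In particular $\delta n$ is even. Define the integers
\begin{equation*}
s:=\Bigl\lceil\frac{\delta n/2+\tau}{k}\Bigr\rceil,\qquad e:=ks-\frac{\delta n}2-\tau,\qquad m:=n-s .
\end{equation*}
Then $s\ge\tau+d+1$ and $0\le e<k$. From $2k=d+\delta$ we get
\begin{equation}\label{eqbal}
sd-2e=m\delta+2\tau .
\end{equation}
It follows that $m\delta\ge(\tau+d+1)d-2d-2\tau\ge d(d-1)>d\delta$, so $m>d$.

The vertex set will be the disjoint union of a set $S$ of size $s$ and a set $P=\{v_1,\dots,v_m\}$. Write $w_i=v_{m-t+i}$ for $1\le i\le t$, and let $P'=\{v_1,\dots,v_{m-t}\}$. Choose a vertex $z\in S$ and disjoint sets $S_0,S_1,\dots,S_t\subseteq S\setminus\{z\}$ with $|S_0|=\delta$ and $|S_i|=i$ for $i\ge1$. We start with the following edges:
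\begin{itemize}
\item $v_iv_j$ whenever $1\le|i-j|\le t$;
\item all edges from $w_i$ to $S_0\cup S_i$, for $1\le i\le t$;
\item edges from $z$ to any $e$ other vertices of $S$.
\end{itemize}
Now $w_i$ has degree $t+(t-i)+\delta+i=d$. For any other vertex $v$, let $\alpha(v)$ be $d$ minus its present degree. Then $0\le\alpha\le d$ on $S$, and $\delta\le\alpha\le k$ on $P'$. There are $tm-\tau$ edges inside $P$, so by \eqref{eqbal},
\begin{equation*}
\alpha(P')=m\delta+2\tau-(t\delta+\tau)=sd-2e-(t\delta+\tau)=\alpha(S).
\end{equation*}
Call this number $M$. Since $\tau d\ge t\delta+\tau$ and $d\ge k+1$, we have $M\ge d(d+1)-2k\ge dk$. The $S\times P'$ matrix with entries $\alpha(u)\alpha(v)/M$ therefore has all its entries in $[0,1]$, and its row and column sums are given by $\alpha$. By the integrality theorem for network flows, some $0$--$1$ matrix has the same row and column sums. (This is a well-known special case of the Gale--Ryser theorem.) Add the corresponding edges between $S$ and $P'$. The result is a simple $d$-regular graph of order $n$.

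Start with the constant value $k$ and remove the vertices in the order
\begin{equation*}
S_0,\quad S\setminus(S_0\cup\{z\}),\quad z,\quad v_1,v_2,\dots,v_m .
\end{equation*}
For $1\le i\le t$, each vertex of $S_i$ saves $w_i$. All other vertices are removed by $\del$.

The set $S\setminus\{z\}$ is independent, so its vertices are removed with value $k$. Once $S_0$ is gone, each $w_i$ has value $k-\delta=t<k$, so all the saves are allowed. The vertex $z$ is removed with value $k-e>0$. Each vertex of $P'$ has exactly $t$ later neighbors, hence $k$ earlier ones, and is removed with value $0$. Finally, $w_i$ still has value $t$ after the removal of $S$, and it has $t$ earlier neighbors in $P$. So it is also removed with value $0$.
\end{proof}

To come close to Proposition \ref{propBL}, almost every vertex has to save another one. We arrange this by switching edges between a complete graph and a circulant graph.

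\begin{theorem}\label{thmU2}
Let $(n,d)$ be admissible and let $t\ge1$ be an integer. If $d\ge4t+2$ and $n\ge\max\{2d+2,\ \tau+6t+2\}$, then $\mu(n,d)\le d-t$.
\end{theorem}

\begin{proof}
Let $k=d-t$, so that $\delta=d-2t>t$. Take a complete graph on the $d+1$ vertices
\begin{equation*}
v_1,\dots,v_\delta,\qquad \ell_1,\dots,\ell_{t+1},\qquad w_1,\dots,w_t .
\end{equation*}
Let $m=n-d-1\ge d+1$, and note that $m$ is even if $d$ is odd. Place new vertices $u_1,\dots,u_m$ around a circle. Join two of them if their cyclic distance is at most $\lfloor d/2\rfloor$, and for odd $d$ also join antipodal pairs. So far we have a $d$-regular graph of order $n$ with two components. The order of removal will be
\begin{equation*}
u_1,\dots,u_t,\quad v_1,\dots,v_\delta,\quad u_{t+1},\dots,u_m,\quad \ell_1,\dots,\ell_{t+1},\quad w_t,\dots,w_1 .
\end{equation*}
Define
\begin{equation*}
\begin{aligned}
I&:=\{(i,j): i,j\ge1,\ i+j\le t+1\},\\
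Q&:=\{v_1,\dots,v_{\delta-t}\}\cup\{u_{t+1},\dots,u_{m-2t-1}\}.
\end{aligned}
\end{equation*}
Since $|Q|=n-6t-2\ge\tau=|I|$, there is an injection $\phi:I\to Q$. We modify the graph in two steps.
\begin{enumerate}
\item For each $(i,j)\in I$, replace the edges $\ell_jw_i$ and $u_ju_{m+1-i}$ by $u_jw_i$ and $u_{m+1-i}\ell_j$.
\item For each $(i,j)\in I$ with $\phi(i,j)=u_h$ for some $h$, replace the edges $u_hu_{h+1}$ and $v_{\delta-t+j}w_i$ by $u_hw_i$ and $v_{\delta-t+j}u_{h+1}$.
\end{enumerate}
The edge $u_ju_{m+1-i}$ exists because its ends have cyclic distance $i+j-1\le t$. Since $\phi$ is injective and $t<h<m-2t$ in step (2), the removed edges are all distinct, and so are the added edges. Every added edge joins the two original components. The new graph is therefore simple and $d$-regular, and in it $\phi(i,j)$ is an earlier neighbor of $w_i$. We let $\phi(i,j)$ save $w_i$ for each $(i,j)\in I$, and remove all other vertices by $\del$.

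We first check the values at removal. The vertex $w_i$ has $d-i+1$ earlier neighbors, of which $t+1-i$ save it. So it is hit $k$ times and is removed with value $0$. No other vertex is saved, so the value of any other vertex at removal is its number of later neighbors minus $t$. Step (2) does not change this number for any vertex, and we may count after step (1):
\begin{itemize}
\item each $v_h$ has at least $2t+1$ later neighbors;
\item each $\ell_j$ has $(t+1-j)+t-(t+1-j)=t$ later neighbors;
\item for $h\le m-t$, the vertex $u_h$ has at least $\min\{\lfloor d/2\rfloor,m-h\}$ later neighbors, which is at least $t$, and at least $2t+1$ if $u_h\in Q$;
\item for $1\le i\le t$, the vertex $u_{m+1-i}$ has $(i-1)+(t+1-i)=t$ later neighbors.
\end{itemize}
Thus no value becomes negative.

Next we check the saves. Suppose $\phi(i,j)=v_h$. The edges at $v_h$ have not been changed, so it is removed with value $k-h+1$. By then the neighbors $u_1,\dots,u_{t+1-i}$ and $v_1,\dots,v_{h-1}$ of $w_i$ have been removed, and at most $t-i$ of them have saved $w_i$. So $w_i$ has value at most $k-h$, as required.

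Suppose instead that $\phi(i,j)=u_h$. Then $u_h$ is removed with value at least $t+1$. Every neighbor of $w_i$ among $u_{t+1},\dots,u_m$ saves it. Hence the vertices that have yet to hit $w_i$ are its $i$ neighbors among $\ell_1,\dots,\ell_{t+1}$ and the $t-i$ vertices $w_t,\dots,w_{i+1}$. As $w_i$ ends with value $0$, its present value is $t$, and this save is legal too.
\end{proof}

Short cycles can be eliminated by passing to covering graphs. The cover used below is the standard mod $2$ cover.

\begin{proof}[Proof of Theorem \ref{thmD}(a)]
Given a $d$-regular graph $G$, let $G'$ have vertex set $V(G)\times\mathbb Z_2^{E(G)}$, with $(u,\xi)$ adjacent to $(v,\xi+\mathbf 1_{uv})$ for every edge $uv$ of $G$. Then $G'$ is $d$-regular, and the sum of the coordinates of $\xi$ gives a bipartition. A cycle of $G'$ projects to a closed walk of $G$ that never reverses a step, so the edges of this walk contain a cycle. The walk uses each edge an even number of times. Hence the girth of $G'$ is at least twice that of $G$.

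We claim that $\nwd(G')\le\nwd(G)$. Take a legal sequence for $G$ and remove the fibers $\{u\}\times\mathbb Z_2^{E(G)}$ one after another in the same order. If $u$ saves $w$, let each vertex in the fiber of $u$ save its neighbor in the fiber of $w$. Fibers are independent sets, and the fibers of adjacent vertices are joined by a perfect matching. By induction, whenever a vertex of the fiber of $u$ is about to be removed, it and its remaining neighbors have the values that their projections have just before $u$ is removed. So the new sequence is legal.

Start with a $d$-regular graph of weak degeneracy $\lfloor d/2\rfloor+1$, apply this construction repeatedly, and take a connected component. Its weak degeneracy is at most $\lfloor d/2\rfloor+1$, and equality holds by Theorem \ref{thmY}.
\end{proof}

It remains to combine the constructions with the bounds of Section \ref{sec2}.

\begin{proof}[Proof of Theorem \ref{thmA}]
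For the upper bound, let $k$ be the integer on the right side. We may assume $k<d$, since every $d$-regular graph has weak degeneracy at most $d$. We have $k>d/2$, $kt\le d^2/4$ and $t+1\le(d+1)/2$. Therefore
\begin{equation*}
2k(\tau+d)=kt(t+1)+2kd\le\frac{d^2(d+1)}8+2d^2=\frac{d^2(d+17)}8\le\delta n,
\end{equation*}
and Theorem \ref{thmU1} gives $\mu(n,d)\le k$.

For the lower bound, let $k=\mu(n,d)$ and $\varepsilon=d/\sqrt n$. We must show that $\delta n\ge(1-5\varepsilon)d^3/8$. Since $\delta>0$, we may assume that $\varepsilon<1/5$ and $\delta n<d^3/8$. Then $\delta<\varepsilon^2d/8$, and $t=(d-\delta)/2$ lies between $(1-\varepsilon^2/8)d/2$ and $d/2$. By Theorem \ref{thmL},
\begin{equation*}
\delta n\ge t^3-9\,t^{5/2}\delta^{1/2}\ge\frac{d^3}8\Bigl(1-\frac{3\varepsilon^2}8-\frac{9\varepsilon}2\Bigr)\ge(1-5\varepsilon)\frac{d^3}8 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
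Let $k=\lfloor d/2\rfloor+1$. Then $\delta=1$ for odd $d$ and $\delta=2$ for even $d$, and $t=d/2-O(1)$. By Theorem \ref{thmL}, a $d$-regular graph with weak degeneracy $k$ has at least $d^3/(8\delta)-O(d^{5/2})$ vertices. Conversely, Theorems \ref{thmY} and \ref{thmA} give $\mu(n,d)=k$ for every admissible pair with $n\ge d^2(d+17)/(8\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The lower bound is Proposition \ref{propBL}. For the upper bound, let $t=\lfloor\sqrt{2n}\rfloor-7$. The hypothesis forces $d>64$ and $n>128$, so $t\ge1$. From $\sqrt{2n}\le d/4$ we get $4t+2\le d$, and also $\tau+6t+2\le(t+7)^2/2\le n$. Theorem \ref{thmU2} now gives $\mu(n,d)\le d-t\le d-\sqrt{2n}+8$.

If $n=(\gamma+o(1))d^2$, then Theorem \ref{thmcube} gives
\begin{equation*}
\mu(n,d)-\bigl(d-\sqrt{2n}\bigr)\ge\bigl((2\gamma)^{1/2}-(\gamma/2)^{1/3}-o(1)\bigr)d,
\end{equation*}
and $(2\gamma)^{1/2}>(\gamma/2)^{1/3}$ exactly when $\gamma>1/32$.
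\end{proof}

\end{document}
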